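\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb C}
\def\A{{\cal A}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Closed form traveling wave solutions of nonlinearly dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trial waves and maps needed to produce every closed form traveling wave of a third order equation of Rosenau-Hyman or Camassa-Holm type, with coefficients algebraic in arbitrary real powers of the field. Three trial functions and four phases suffice, and the map is algebraic in a single power of the field. We apply the result to two classes of models. For the $K(2,2)$ equation we find all the smooth bounded waves of closed form, among them an infinite family of elementary periodic waves given by polynomial maps. For the $b$-family with any real $b>1$, we show that such waves exist only in the Camassa-Holm and Degasperis-Procesi cases, where they are the solitary waves with a rational decay rate.
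\end{abstract}
\maketitle

Exact traveling waves are the usual point of entry into a nonlinear wave equation, and it is through them that the compacton \cite{RH} and the peakon \cite{CH} were discovered. Such waves are nearly always obtained from an ansatz. When the ansatz fails one does not know whether a better one would succeed, and when it works one does not know what it has missed.

Bazeia, Das, Losano and Santos \cite{BDLS} organized the search into two choices, a trial wave $u$ and an invertible map $u={\cal F}(v)$, which turn the equation for $v$ into an algebraic identity. They applied this to deformations of the Rosenau-Hyman (RH), Camassa-Holm (CH), Degasperis-Procesi (DP) \cite{DP} and Dullin-Gottwald-Holm (DGH) \cite{DGH} equations, leaving both choices to the user. The standard exhaustive methods assume that the wave is meromorphic \cite{MC,E}, or that it is algebraically related to its slope \cite{GG}. The wave $(\cos py-a)^{1/p}$ of \cite{BDLS} has neither property when $p$ is irrational. In differential algebra, the solvable first order autonomous algebraic equations are classified \cite{NPT,KRS}, and there are general structure theorems for solvable functions \cite{Ritt,KS}. In this letter we remove both choices for a class containing all the models of \cite{BDLS}, with no assumption on the singularities of the wave or on the existence of an algebraic first order equation.

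To state the result, let us call a function of $v$ {\it admissible} if it is an algebraic function of finitely many real powers of $v$. Consider
\be\label{pde}
v_t-\epsilon v_{xxt}+f(v)v_x-g(v)v_xv_{xx}-h(v)v_{xxx}=0,
\ee
with $\epsilon$ constant and $f,g,h$ admissible. We take a nonconstant wave $v(y)$, where $y=x-ct$ and $h\not\equiv\epsilon c$, and use a prime for $d/dy$. The squared slope $W=v'^2$, viewed as a function of $v$, obeys the linear equation
\be\label{lin}
(h-\epsilon c)W_{vv}+gW_v=2(f-c).
\ee

We say that $v(y)$ has a {\it closed form} if it is built from constants by finitely many algebraic operations, integrations, exponentials and Weierstrass functions. Precisely, $v$ lies in the last member of a finite tower of differential fields starting from $\C$. Each member is the algebraic closure of the preceding one, $K$, with a function $\chi(\phi)$ adjoined, where $\phi'\in K$ and $\chi$ is the identity, $\exp$, or $\wp$ for some lattice. All functions are complex analytic germs, so the definition applies to each analytic piece of a compacton or a peakon. Our main result is the following.

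{\it After a translation of $y$, every nonconstant closed form traveling wave of \eqref{pde} is given by
\be\label{main}
v^q=\Phi(u),\qquad u=\chi(\theta),\qquad \chi\in\{{\rm id},\exp,\wp\},
\ee
where $q\neq0$ is real, $\Phi$ is an algebraic function, and, with complex constants $\alpha,\beta,k$,
\be\label{phase}
\theta=\alpha+\beta\theta_0,\qquad \theta_0\in\{y,\ y^2,\ \log y,\ \log\cos ky\}.
\ee
Conversely, every nonconstant function of this form solves an equation \eqref{lin} with admissible coefficients. If $W$ is itself admissible, then one can take $\theta_0=y$, and $W/v^2$ is algebraic in $v^q$.}

The proof has three steps, and uses the calculus of differentials of Ax and Rosenlicht \cite{Ax,Ros} as in \cite{NPT}. Let $K\subset L$ be consecutive distinct members of the tower, with $u_0=\chi(\phi)$ adjoined. We regard the elements of $L$ as algebraic functions of $u_0$ with coefficients in $K$. The differential $d$, which vanishes on $K$, as well as poles and residues, are understood in this sense.

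The function $\chi$ parametrizes the additive group, the multiplicative group or an elliptic curve. For a point $U$ of this group with coordinates in $L$, let $\omega_U$ be $dU$, $dU/U$ or $dU/\sqrt{4U^3-g_2U-g_3}$, respectively. This differential is additive in $U$ under the group law. Its residues are integers and vanish unless $\chi=\exp$, and it has no multiple poles unless $\chi={\rm id}$.

The rule $(F\,dG)'=F'dG+F\,d(G')$ defines a derivative on differentials, and it gives $(F\,dG)'=d(FG')$ when $F$ is algebraic over $\C(G)$. In particular $\omega=\omega_{u_0}$ satisfies $\omega'=d(\phi')=0$. Since every differential is a multiple of $\omega$, for pairs $F_j,G_j$ of this kind we have
\be\label{key}
\sum_jF_jG_j'\in K\quad\Longrightarrow\quad\sum_jF_j\,dG_j=\lambda\omega,\qquad\lambda\in\C.
\ee

In the first step we find the exponent $q$. Let $\Lambda$ be the rational span of $1$ and of the exponents in $f,g,h$. Let $L$ be the first member of the tower which contains a power $s=v^q$ with $0\ne q\in\Lambda$, and let $K$ be the preceding member. Suppose that $L$ also contains $\tilde s=v^{\tilde q}$, with $\tilde q\in\Lambda$ and $\tilde q/q$ irrational. Then \eqref{key} gives $\tilde q\,ds/s-q\,d\tilde s/\tilde s=\lambda\omega$. At every point the orders $n,\tilde n$ of $s,\tilde s$ therefore satisfy $\tilde qn-q\tilde n\in\lambda\mathbb Z$, so that all the pairs $(n,\tilde n)$ lie on one line through the origin. Some nontrivial monomial in $s,\tilde s$ then has no zeros or poles and belongs to $K$, contrary to the choice of $L$.

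We now recall the Kolchin-Ostrowski theorem \cite{Kol}: functions whose logarithmic derivatives lie in $L$ are algebraically independent over $L$, unless a nontrivial monomial in them lies in $L$. Thus, if $q,q_2,\dots$ is a basis of $\Lambda$, the powers $v^{q_2},\dots$ are algebraically independent over $L$. Let $\A_0$ and $\A$ be the algebraic closures of $\C(s)$ and $\C(s,v^{q_2},\dots)$. Algebraically disjoint extensions of an algebraically closed field are linearly disjoint. Hence $\A$ is linearly disjoint from $K$ over $\C$, and from $L$ over $\A_0$.

In the second step we construct the trial wave. Put $w=s'^2$ and $\delta=(1/s')\,d/dy$. Equation \eqref{lin} becomes
\be\label{lins}
\delta^2w+a_1\delta w+a_0w=a_2,
\ee
with $a_j\in\A$ and $w,\delta w,\delta^2w\in L$. By linear disjointness, we may apply to the coefficients an $\A_0$-linear projection of $\A$ onto $\A_0$, and so assume that $a_j\in\A_0$.

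Define a derivation $S$ of $L$ by $dF=(SF)\omega$. It commutes with $d/dy$ because $\omega'=0$. The derivation
\be
\sigma=S-(Ss)\,\delta
\ee
annihilates $s$. It commutes with $\delta$, since $[\sigma,\delta]$ is a multiple of $d/dy$ which annihilates $s$. On $K$ it is a nonzero multiple of $d/dy$, so its kernel in $K(s)$ is $\C(s)$ and its kernel in $L$ is $\A_0$.

Suppose first that $\sigma w\ne0$. The solutions in $L$ of the homogeneous part of \eqref{lins} form a finite dimensional complex space, which is stable under $\sigma$ and contains $\sigma w$. Thus $\sigma$ acts nontrivially on the finite dimensional span of $w,\sigma w,\dots$. If it has a nonzero eigenvalue there, let $\psi$ be a corresponding eigenvector. Otherwise there are elements with $\sigma\psi_2=\psi_1\ne0$ and $\sigma\psi_1=0$, and we let $\psi=\psi_2/\psi_1$, so that $\sigma\psi=1$. In both cases $\psi\notin\A_0$, whereas $\eta=\delta\psi/\psi$ in the first case, or $\eta=\delta\psi$ in the second, lies in $\A_0$.

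In the first case \eqref{key} gives $d\psi/\psi-\eta\,ds=\lambda\omega$. We sum this over the conjugates in a Galois extension of $K(s,\eta)$, of degree $n$, containing $\psi$ and the coordinates of $u_0$. The result is
\be\label{trace}
dB/B-n\eta\,ds=\lambda\omega_U,
\ee
where $B$ is the norm of $\psi$ and $U$ is the group sum of the conjugates of $u_0$. This identity amounts to polynomial equations and inequations for finitely many coefficients from $K$. By the Nullstellensatz they have a complex solution, so we may take $B$ and $U$ in \eqref{trace} to be defined over $\C(s,\eta)$. Writing $U=\chi(\theta)$ and $\tau=\psi^n/B$, we obtain
\be\label{tau}
\tau'/\tau=-\lambda\theta',\qquad d\tau/\tau=\lambda\,\omega_{nu_0-U},
\ee
where $nu_0-U$ is formed with the group law. If $\tau\notin K$, then $d\tau/\tau$ has a nonzero integer residue, so that $\chi=\exp$ and $\lambda$ is rational. But then $\tau$ is proportional to $U^{-\lambda}$ and $\psi\in\A_0$, which is false. Therefore $\tau$ is a nonconstant element of $K$, and $0\ne\theta'\in K$.

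In the second case the same argument, with the trace in place of the norm and $\tau=n\psi-B$, gives $\tau'=-\lambda\theta'$ and $d\tau=\lambda\omega_{nu_0-U}$. If $\tau\notin K$, then $d\tau$ has a multiple pole, so that $\chi={\rm id}$ and $\tau+\lambda U$ is constant. This is again impossible, and so $0\ne\theta'\in K$.

Finally, if $\sigma w=0$, then $\eta=1/s'$ lies in $\A_0$ and $\eta\,ds=\lambda\omega$. The same summation and specialization yield $n\eta\,ds=\lambda\omega_U$, and $\theta'$ is a nonzero constant. In every case we have found a nonconstant $u=\chi(\theta)$ in $\A_0$ with $\theta'\in K$, which proves \eqref{main}.

In the third step we determine the phase. We write $W=HZ$, where $H=(dv/d\theta)^2\in\A$, while $Z=\theta'^2$ and its $\theta$ derivatives lie in $K$. Equation \eqref{lin} takes the form
\be\label{linz}
Z_{\theta\theta}+b_1Z_\theta+b_0Z=b_2,\qquad b_j\in\A.
\ee
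Its homogeneous part is solved by $1/H$, because that of \eqref{lin} is solved by $1$.

Assume that $1,Z,Z_\theta$ are linearly independent over $\C$. Linear disjointness then forces the $b_j$ to be constants, and $Z_\theta,Z_{\theta\theta}$ form a basis of homogeneous solutions. Hence $1/H\in K\cap\A=\C$, so that $v$ is linear in $\theta$ and $b_0=0$. An integration gives $Z_\theta+b_1Z=b_2\theta+{\rm const}$. Here $b_2=0$ since $v\notin K$, and this contradicts the assumed independence. We conclude that $Z_\theta=\mu Z+\nu$ with constants $\mu,\nu$, that is,
\be\label{ric}
2\theta''=\mu\theta'^2+\nu.
\ee
The nonconstant solutions of this equation are the translates of \eqref{phase}.

If $W$ is admissible we include its exponents in $\Lambda$. Then $Z=W/H\in K\cap\A=\C$, so $\theta$ is linear in $y$ and $W/v^2=(s'/qs)^2$ lies in $\A_0$. For the converse, \eqref{main} makes $H$ admissible, and \eqref{ric} shows that $W_v$ and $W_{vv}$ are affine functions of $Z$ with admissible coefficients. If $Z$ occurs in $W_v$ we eliminate it, and otherwise $W_{vv}$ is admissible. Either way we reach an equation of the form \eqref{lin}, and the proof is complete.

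When $W$ is algebraic, the result reduces to the known first order criterion \cite{NPT,KRS}, which can be read off from the periods of $dy=dv/\sqrt W$ on its Riemann surface (loops around poles included). For a closed form, $dy$ must be a constant multiple of some $\omega_U$ on a finite cover. If $dy$ has a multiple pole, its periods must therefore vanish, and if it has no pole, they must form a lattice. {\it If $dy$ has a nonzero residue, the wave has a closed form exactly when all poles are simple and all periods are rational multiples of one number.} This condition is sufficient because $e^{ky}$ is then meromorphic on the surface for a suitable $k\ne0$.

Let us now turn to two classes of examples, beginning with equations of RH type. The deformed model of \cite{BDLS} is
\be\label{drh}
v_t+(\alpha_1v+\alpha_2v^2+\alpha_3v^{2+p}+v^{2+2p})_x+(v^{1+2p}v_{xx})_x=0.
\ee
For irrational $p$, with integration constants $A$ and $E$, it gives
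\be
\frac W{v^2}=\frac E{v^2}+\frac A{v^{2+2p}}+\frac{2(c-\alpha_1)}{(1-2p)v^{1+2p}}-\frac{\alpha_2}{(1-p)v^{2p}}-\frac{2\alpha_3}{(2-p)v^p}-1.
\ee
A closed form requires all the exponents present to be rational multiples of $q$. If $(\alpha_2,\alpha_3)\ne(0,0)$, this forces $A=E=0$ and $c=\alpha_1$. Hence $v^p=\rho\cos py-a$, with $a=\alpha_3/(2-p)$ and $\rho^2=a^2-\alpha_2/(1-p)$, are the only real waves of closed form. For $\rho=1$ they are the ones found in \cite{BDLS}.

Similarly, the compacton of the $K(m,n)$ equation $v_t+(v^m)_x+(v^n)_{xxx}=0$, with real $m,n>1$, has an admissible $W$. In terms of $s\propto v^{m-1}$,
\be
dy\propto\frac{s^{\alpha-1}ds}{\sqrt{1-s}},\qquad\alpha=\frac{n-1}{2(m-1)}.
\ee
A closed form requires $\alpha$ to be rational. For $\alpha>1/2$ there is a multiple pole, and the period over the Pochhammer contour, $2(1-e^{2\pi i\alpha}){\rm B}(\alpha,1/2)$, vanishes only for integer $\alpha$. For $\alpha<1/2$ there is no pole, and the lattice of periods must be invariant under multiplication by $e^{2\pi i\alpha}$. Thus {\it the compacton has a closed form exactly when $\alpha$ is $1/6$, $1/4$, $1/3$, $1/2$ or a positive integer.} In these cases it is given by the familiar elliptic, trigonometric and algebraic integrals. Explicit cases are collected in \cite{WRH,AG}, and \cite{Hy} shows that the cosine power ansatz requires $m=n$.

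The periodic waves are richer, even for the original $K(2,2)$ equation. Two integrations give
\be\label{k22}
4v^2v'^2=-D(v),\qquad D=v^4-\tfrac43cv^3-2Av^2-E.
\ee
We consider nonconstant bounded real waves which are analytic on the whole line, up to translations and a common scaling of $v$ and $c$.

{\it The closed form waves of $K(2,2)$ are $v=2c/3+\rho\cos(y/2)$, the stationary waves $v^2=A+\rho\cos x$, and exactly two waves of wavelength $4\pi(1-r)$ for each rational $r\in(0,1/2)$. For one of these two, $D$ has a double zero. For the other, $D$ has simple zeros and
\be\label{poly}
T(v)=\cos(Ny/2),
\ee
where $T$ is a polynomial whose degree $N$ is the denominator of $r/2$.}

The first two families are the cases $E=0$ and $c=0$, so we take $E\ne0$ and $c\neq0$. Then $v$ does not vanish, and we may assume that it moves between two positive zeros $a<b$ of $D$. We have $dy=\pm2i\Omega$, where $\Omega=v\,dv/\sqrt D$ has residues $\pm1$ at infinity. A closed form therefore means that $\Omega$ has only simple poles and that all its periods lie in $2\pi i\mathbb Q$. A multiple zero at $a$ or $b$ would give $\Omega$ an imaginary residue or a multiple pole, so both zeros are simple.

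Suppose that the other two zeros are real and distinct. The reciprocals of the four zeros add up to zero, so at least one zero is negative. If only one is, then $D>0$ between two consecutive positive zeros, and $\Omega$ has a nonzero real period.

If two zeros are negative, then $D>0$ on an interval between zeros, in which $v=0$ is the only critical point. There $D_v=4vJ$, with $J=v^2-cv-A<0$. Each level $0<D<D(0)$ is reached at two points $v_-<0<v_+$, and the integral of $\Omega$ over the interval is
\be
\int_0^{D(0)}\frac{(v_+-v_-)(v_++v_--c)}{4J(v_+)J(v_-)}\,\frac{dD}{\sqrt D}.
\ee
If $v_++v_-=c$, the symmetry of $J$ about $c/2$ would give $D(v_+)-D(v_-)=2c\int_{v_-}^{v_+}J\,dv\ne0$. The integrand therefore has a fixed sign, and there is again a nonzero real period. So these cases have no closed form.

In the remaining cases we fix the scale by writing the zeros as $a,b,z,\bar z$, with
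\be
a=\frac1{1+\lambda},\qquad b=\frac1{1-\lambda},\qquad z=\frac{-1}{1+i\mu},\qquad0<\lambda<1,\quad\mu\ge0.
\ee
The wavelength is $4\pi(1-r)$, where
\be\label{r}
1-r=\frac1\pi\int_a^b\frac v{|v-z|}\,\frac{dv}{\sqrt{(v-a)(b-v)}}.
\ee
For $\mu=0$ this gives $r^2=(1-\lambda^2)/(4-\lambda^2)$, so $r$ takes each value in $(0,1/2)$ once. The surface then has genus zero and the residues of $\Omega$ are $\pm1,\pm r$. We obtain one closed form wave for each rational $r$.

For $\mu>0$ we have $v<|v-z|<v+1$, and hence $0<r<1/2$. We cut the plane along $[a,b]$ and $[\bar z,z]$ and take $\sqrt D\sim v^2$. The loop around the first cut has period $2\pi i(1-r)$, so the loop around the second has period $2\pi ir$. By reflection in the real axis, the integral along the straight segment from $a$ to $z$ is
\be\label{P}
\int_a^z\Omega=P+\frac{\pi ir}2,\qquad P\in\mathbb R.
\ee
The periods are generated by $2\pi i$, $2\pi ir$ and $2P+\pi ir$. The wave thus has a closed form exactly when $P=0$ and $r$ is rational. In that case $T=\cosh(N\int_b^v\Omega)$ is a single valued function of $v$, whose only pole is at infinity and has order $N$. This gives \eqref{poly}, together with Abel's relations \cite{Abel}
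\be\label{pell}
T^2-1=DR^2,\qquad T_v=NvR,
\ee
for a polynomial $R$.

It remains to show that each value of $r$ occurs exactly once on the set $P=0$. Written in Weierstrass functions, this is a problem of the type solved by Chen and Lin \cite{CL} for the Lam\'e equation of index two. We give a direct argument, using periods as coordinates as in the theory of Zolotarev polynomials \cite{Bog}.

First, $(P,r)$ are local coordinates on the region $0<\lambda<1$, $\mu>0$. Indeed, if a variation $\dot D$ leaves both stationary, then $\dot\Omega$ has no periods. It is odd in $\sqrt D$, regular at infinity and has at most double poles at the branch points. It therefore equals $d(F/\sqrt D)$ with $F=F_0+F_1v+F_2v^2$, which means that
\be
v\dot D=FD_v-2F_vD.
\ee
Neither $D$ nor $\dot D$ has a linear term. The constant term gives $EF_1=0$, and the $v^2$ term then gives $cF_0=0$. Here $c\ne0$ throughout the region, since $D$ is not even. Thus $\dot D=F_2(vD_v-4D)$ is a change of scale, and it vanishes by our normalization.

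Next, we examine the boundary of the region. By \eqref{r}, $r\to0$ if $\lambda\to1$ or $\mu\to\infty$, and $r\to1/2$ if $(\lambda,\mu)\to(0,0)$. At any other boundary point just one of the pairs $a,b$ and $z,\bar z$ merges. This creates a pole of $\Omega$ with a nonzero real residue at one end of the path in \eqref{P}, so that $|P|\to\infty$. Consequently $r$ is a proper local homeomorphism from the set $P=0$ to $(0,1/2)$, and every value is taken the same number of times.

We count this number at $r=2/5$, where $N=5$. From \eqref{r} and \eqref{P} we have $T(a)=-1$ and $T(b)=T(z)=T(\bar z)=1$. Inside $(a,b)$, $T$ has one maximum equal to $1$ and one minimum equal to $-1$. Rescaling to $a=1$, we see from \eqref{pell} that
\be
T+1\propto(v-1)(v^2+e_1v+e_0)^2.
\ee
The relations \eqref{pell} also give $10vT=D_vR+2DR_v$, whence $R_v(0)=0$. So $T$ has no terms in $v$ or $v^3$, that is,
\be
e_0(e_0-2e_1)=0,\qquad e_1^2+2e_0-2e_1=0.
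\ee
The solutions with $e_0=0$ leave no minimum in $(a,b)$. Hence $e_1=-2$ and $e_0=-4$. The maximum is then at $v=2$, and $T(2)=1$ fixes the normalization:
\be\label{quintic}
8(T+1)=(v-1)(v^2-2v-4)^2,\qquad8(T-1)=(v-2)^2(v^3-v^2-8v-8).
\ee
Conversely, this $T$ satisfies \eqref{pell} with $D=v^4-2v^3-7v^2+8$, whose only real zeros are $1$ and $b\approx3.72$. Thus $P=0$, and $r=2/5$ because $T$ runs three times between $-1$ and $1$ on $[1,b]$. The number is therefore one, as claimed.

With $v=1+w^2$, the wave \eqref{quintic} takes the simple form
\be
5w-w^5=4\cos\frac54\Bigl(x-\frac32t\Bigr),
\ee
on the branch which is analytic along the real line. It has speed $3/2$ and wavelength $12\pi/5$. We have not found this wave, or the other waves \eqref{poly}, in the literature. They are easy to overlook, since their quadrature has the appearance of a nondegenerate elliptic integral of the third kind.

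For the second class of examples we take the $b$-family
\be\label{bfam}
v_t-v_{xxt}+(b+1)vv_x-bv_xv_{xx}-vv_{xxx}=0,
\ee
where $b>1$ now denotes a real parameter. It contains the CH and DP equations at $b=2$ and $b=3$. Its smooth waves are described in \cite{LP,EJ}, and parametric formulas are given in \cite{BH}. Replacing the coefficient of $v_x$ by any increasing linear function, or adding a constant to that of $v_{xxx}$, only rescales $y$ and changes the constants in \eqref{wb} below. The DGH equation is therefore covered as well.

{\it A nonconstant bounded real wave of \eqref{bfam}, analytic on the whole line, has a closed form if and only if $b=2$ or $b=3$ and it is a solitary wave whose decay rate
\be
\kappa=\sqrt{\frac{c-(b+1)v_\infty}{c-v_\infty}}
\ee
is rational. Here $v_\infty$ is the background value.}

To see this, put $s=c-v$. The quantity $C=|s|^b(v-v'')$ is constant, and it is nonzero because $v''=v$ has no nonconstant bounded solution. By the symmetry $(v,c)\to(-v,-c)$ we may take $s>0$, and then
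\be\label{wb}
s'^2=W=Q-\gamma s^{1-b},\qquad Q=s^2-2cs+B,\qquad\gamma=\frac{2C}{b-1},
\ee
with $B$ constant. The wave moves between two positive zeros of $W$, and the maximum of $W$ between them requires $C>0$ and $c>0$. As $W_s$ is convex, the wave is either periodic or solitary, with a double zero at the upper end in the latter case. Since $W/s^2$ contains both $s^{-1}$ and $s^{-1-b}$, our main result, applied to $s$, shows that a closed form requires $b$ to be rational. Then $dy=ds/\sqrt W$ has a nonzero real residue at infinity, so all its periods must be imaginary. This excludes the periodic waves.

For a solitary wave we scale the double zero to $s=1$. This gives $c=1+C$ and $\kappa^2=1-bC>0$, while $Q=(s-c)^2+\rho^2$ with $\rho^2=\gamma-C^2>0$. For $b=2,3$ the surface has genus zero, and $dy$ has simple poles with residues $\pm1$ and $\pm1/\kappa$, which proves the claim in these cases. For every other rational $b$ we show that some period is not imaginary. Let us write
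\be
s=c+\rho\sinh\xi,\qquad X=\frac{\gamma s^{1-b}}Q,\qquad dy=\frac{d\xi}{\sqrt{1-X}},
\ee
and note that
\be\label{M}
M\equiv-\frac{sX_s}X=\frac{(b+1)(1-s)(s_1-s)}Q,\qquad s_1=\frac{b-1+2bC}{b+1}\in(0,1).
\ee
Thus $X_1=X(s_1)<X(1)=1$, and the crest is at a point $s_0\in(0,s_1)$. The function $|X|$ is single valued in the $s$ plane and symmetric about the real axis, and its only critical points are $s_1$ and $1$. A line of steepest descent of $|X|$ in the upper half plane can therefore meet the real axis only at a critical point. There are three cases to consider.

Suppose first that $2b$ is not an integer. On a suitable sheet $X$ is replaced by $\zeta X$, where $\zeta=e^{i\varphi}$ and $0<\varphi<\pi$. Let $\Gamma$ be the line of steepest descent from $s_1$ into the upper half plane. It runs to infinity, and $X$ decreases along it from $X_1$ to $0$. We take $\xi$ real at $s_1$. Since $\im s=\rho\cosh(\re\xi)\sin(\im\xi)>0$ on $\Gamma$, we have $0<\im\xi<\pi$ there.

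We close $\Gamma$ and its mirror image by a large arc through the positive axis. This gives a cycle on the surface, since the curve avoids the negative axis, winds equally around the two zeros of $Q$, and has $|X|<1$. The period of $d\xi$ is imaginary. For $dy-d\xi$ the contribution of the arc tends to zero, and an integration by parts gives
\be
\re\oint dy=\pm\int_0^{X_1}\im\xi\ \,\im\frac{\zeta}{(1-\zeta X)^{3/2}}\,dX.
\ee
Because $0<-\arg(1-\zeta X)<(\pi-\varphi)/2$, the integrand is positive. So this period is not imaginary.

In the other two cases we argue by contradiction. If all periods are imaginary, then $G=\re\int_{s_0}dy$ is single valued on the surface and odd in $\sqrt W$. It vanishes at every simple zero of $W$. It also vanishes over $s=0$, since $W<0$ on $(0,s_0)$.

Suppose that $2/(b-1)$ is not an integer. A line of steepest descent on which $X$ is positive leaves the origin in the nonreal direction $\arg s=2\pi/(b-1)$. By reflection we may assume that it lies over the upper half plane. In the half disc $|s|\le s_1$, $\im s>0$, let $\varphi=\arg s$, and let $-\varphi_1,-\varphi_2,-\varphi_3$ be the arguments of $\sqrt Q$, $1-s$ and $s_1-s$, taken to vanish at $s=0$. Since $Q=(c-s)^2+\rho^2$ and $s_1<1<c$, we have
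\be
0<\varphi_1<\varphi_2<\varphi_3\le(\pi-\varphi)/2.
\ee
Hence $\arg M=2\varphi_1-\varphi_2-\varphi_3$ lies in $(-\pi,0)$, and $\partial_\varphi\log|X|=\im M<0$. It follows that $|X|\le X_1<1$ on the semicircle, so our line reaches $X=1$, at a simple zero of $W$, inside the half disc. Along the line,
\be
d\xi=-\frac s{M\sqrt Q}\,\frac{dX}X,\qquad\arg\frac s{M\sqrt Q}=\varphi-\varphi_1+\varphi_2+\varphi_3\in(0,\pi).
\ee
Thus $\im\xi$ increases strictly, and at the zero $G=\pm\int d(\im\xi)/\sqrt{X-1}\ne0$, a contradiction.

The only value left is $b=3/2$, for which $\gamma=4C\le c^2$. Here $|G|$ is a single valued function of $\sqrt s$, and $|G|-\log|s|$ has a limit $\ell$ at infinity. On the ray $\sqrt s<0$ we have $W>0$, with $W\le(s-c)^2+2\gamma$ for $s\ge c$. Integrating from the origin gives $\ell\ge\frac12\log(2/\gamma)>-\log c$. On the rays where $\sqrt s$ is imaginary we have $|W|\ge Q\ge(|s|+c)^2$, which gives $\ell\le-\log c$. This contradiction completes the proof.

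In conclusion, for the class \eqref{pde} the trial wave and the map need not be guessed, since the closed form traveling waves of the class are exactly the functions \eqref{main} with the phases \eqref{phase}. This has led us to an infinite family of elementary periodic waves of the $K(2,2)$ equation, with a proof that the list is complete. It has also shown that, for $b>1$, the existence of a single smooth bounded wave of closed form singles out the two integrable members of the $b$-family. For other equations with algebraic $W$, such as \eqref{drh} with rational $p$, there remains a condition on periods which we have not solved in general.

\end{document}
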